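\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fsi}{\mathrm{fsi}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\supp}{\operatorname{supp}}

\title{Finite axiomatizations for the irreducible members\\
of non-finitely based varieties:\\
a negative answer to a problem of J\'onsson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a variety of algebras has a finite description may depend on the
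kind of axioms that are allowed and on which of its members one sets out to
describe. Every variety is determined by its finitely subdirectly
irreducible members. J\'onsson proved that a congruence distributive variety
of finite signature has a finite basis of identities whenever these members
are finitely axiomatizable, and he asked in 1976 whether the same holds for
all varieties. We show that it does not. For each finite field we construct
a locally finite variety of vector spaces with one additional ternary
operation whose finitely subdirectly irreducible members are exactly the
models of a single universal sentence, and whose identities have no basis in
finitely many variables. Thus J\'onsson's theorem fails already for
congruence permutable varieties. The construction resembles the
two-dimensional method of Greati and Marcos, in which two sets of
distinguished elements jointly separate values that neither separates alone.
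We first build finite algebras in which this joint separation succeeds on
all subalgebras with few generators and fails on the whole. We then prove
that it succeeds in every member of the variety, and read off from this a
finite multiple-conclusion system for the irreducible members.
\end{abstract}

\section{Introduction}

A variety is a class of algebras defined by identities. It may be presented
in more than one way. One may list identities from which all the others
follow, that is, a \emph{basis}. One may also exhibit algebras from which
all the others are assembled. By Birkhoff's subdirect representation
theorem, the class $\V_\si$ of subdirectly irreducible members of a variety
$\V$ serves the latter purpose, and so does the larger class $\V_\fsi$ of
its finitely subdirectly irreducible members.

Irreducible algebras are often easier to describe than the variety they
generate, because their description may involve alternatives. An irreducible
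Boolean algebra, for instance, is one in which every element is either $0$
or $1$. In logical terms, this amounts to using rules with several
conclusions \cite{SS}. It is natural to ask when a finite description of the
irreducible algebras can be converted into a finite basis.

After Baker's finite basis theorem \cite{Baker}, J\'onsson \cite{J79} showed
that the conversion is possible in congruence distributive varieties of
finite signature: if $\V_\fsi$ is the class of models of a first-order
sentence, then $\V$ is finitely based. At Oberwolfach, in 1976, he asked
whether this is true of every variety (see \cite{KSW13,W04} for accounts of
his questions from that period). The special case in which there is a finite
bound on the sizes of the subdirectly irreducible algebras is known as
Park's conjecture \cite{Park}.

The results known to us all point toward a positive answer. Park's
conjecture was confirmed by McKenzie for congruence modular varieties
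\cite{M87}, by Willard for congruence meet-semidistributive varieties
\cite{W00}, and by Kearnes, Szendrei and Willard for varieties with a
difference term \cite{KSW16,KSW22}. Closer to J\'onsson's question are two
theorems that allow irreducible algebras of unbounded size. Baker and Wang
\cite{BW} proved that a variety with definable principal subcongruences is
finitely based if $\V_\si$ is finitely axiomatizable. Baker, McNulty and
Wang \cite{BMW} reached the same conclusion for locally finite congruence
meet-semidistributive varieties of finite critical depth.

The goal of the present work is to answer J\'onsson's question in the
negative. Our counterexample is well behaved in other respects. It is
locally finite, its members are expansions of vector spaces, and the
sentence defining its finitely subdirectly irreducible members is universal.
In particular, the finite bound in the theorems of McKenzie and of Kearnes,
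Szendrei and Willard cannot be relaxed to finite axiomatizability of
$\V_\fsi$, or of $\V_\si$. The variety is not generated by a finite algebra,
and we do not settle Park's conjecture.

The construction has a parallel in propositional logic. Greati and Marcos \cite{GM}
studied a logic that has no finite Hilbert-style system, and whose
characteristic matrix fails to separate certain truth-values. They placed a
second set of distinguished values on the same algebra, so that the two sets
together separate all values, and obtained in this way a finite
two-dimensional proof system. We describe in the same terms a subdirect
decomposition of vector spaces with an operator. Our first dimension records which elements the operator
treats as zero. Our second dimension is the span of the values of the
operator. The second dimension can shrink when one passes to a subalgebra,
and an element may belong to it only as a very long sum. Joint separation
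may therefore hold in every subalgebra with few generators and still fail in
the algebra itself. No identity with few variables detects such a failure.

We proceed as follows. Section~\ref{sec:prelim} fixes the algebraic
terminology. Section~\ref{sec:rules} states J\'onsson's problem and adapts
the notions of \cite{GM} to our setting. Section~\ref{sec:nfb} introduces
the variety $\G$ and proves that it is not finitely based.
Section~\ref{sec:two} gives a two-dimensional representation of every member
of $\G$, from which Section~\ref{sec:finite} derives a finite axiomatization
of $\G_\fsi$. The last section discusses the scope of the
result.\footnote{The routine proofs are collected in the appendix.}

\section{Preliminaries}\label{sec:prelim}

All signatures are finite, and we follow \cite{BS} for universal algebra. A
variety is \emph{finitely based} when it is defined by finitely many
identities, and \emph{locally finite} when its finitely generated members
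are finite. A class of algebras is \emph{finitely axiomatizable} when it is
the class of models of one first-order sentence. By compactness, a variety
is finitely axiomatizable if, and only if, it is finitely based.

An algebra is \emph{subdirectly irreducible} when it has a least non-zero
congruence, and \emph{finitely subdirectly irreducible} when any two
non-zero congruences have non-zero intersection. With this definition
one-element algebras are finitely subdirectly irreducible. The opposite
convention would only add the axiom $\exists x\exists y\,(x\not\approx y)$
to our description of $\G_\fsi$.

Fix a finite field $\F$ with $q$ elements. Let $\Sigma$ consist of the
symbols of $\F$-vector spaces (the constant $0$, addition, and one unary
symbol for each scalar) and a ternary symbol $t$. We use the abbreviation
\[
  s(z) := t(z,0,0).
\]
An \emph{operator space} is a $\Sigma$-algebra whose reduct without $t$ is
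an $\F$-vector space. No linearity of $t$ is assumed. Because of the term
$x-y+z$, every variety of operator spaces is congruence permutable, hence
congruence modular.

An \emph{ideal} of an operator space $\A$ is the class of $0$ under some
congruence. An ideal $N$ is a subspace, and it determines its congruence,
which relates $a$ and $b$ exactly when $a-b\in N$. We write $\A/N$ for the
quotient.

An operator space is \emph{null} when $t$ is constantly $0$. Since linear
functionals separate points, every null operator space embeds in a power of
the one-dimensional null operator space. Finally, we set
\[
  T(\A) := \operatorname{span}\{\,t(a,b,c) \mid a,b,c\in A\,\}.
\]
Any two values of $t$ are congruent modulo this subspace. Hence $T(\A)$ is
an ideal, and $\A/T(\A)$ is null.

\section{Rules, matrices and irreducible algebras}\label{sec:rules}

A \emph{multiple-conclusion rule} $\frac{\Gamma}{\Delta}$ is a pair of
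finite sets of equations. It is \emph{valid} in an algebra when every
assignment that satisfies all the equations in $\Gamma$ satisfies at least
one equation in $\Delta$. Identities are the rules with no premises and one
conclusion. A finite set of rules is equivalent to a universal first-order
sentence.

\begin{example}\label{ex:vs}
An $\F$-vector space is finitely subdirectly irreducible exactly when its
dimension is at most one. This is expressed by the rule with no premises
whose conclusions are $x\approx 0$ and the equations $y\approx\lambda x$,
for $\lambda\in\F$.
\end{example}

In propositional logic, a finite multiple-conclusion system can be turned
into a finite single-conclusion system if a suitable disjunction is
available \cite{SS}. For varieties, congruence distributivity plays a
similar role.

\begin{theorem}[J\'onsson \cite{J79}]\label{thm:jonsson}
Let $\V$ be a congruence distributive variety of finite signature. If
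$\V_\fsi$ is finitely axiomatizable, then $\V$ is finitely based.
\end{theorem}

\begin{problem}[J\'onsson]
Is every variety $\V$ of finite signature for which $\V_\fsi$ is finitely
axiomatizable finitely based?
\end{problem}

We now turn to the terminology in which we will answer this. A \emph{matrix} is a
pair $\langle\A,D\rangle$ with $D\subseteq A$. Following \cite{GM}, the
\emph{$\mathsf B$-product} of two matrices $\langle\A,D\rangle$ and
$\langle\A,D'\rangle$ over the same algebra is the two-dimensional matrix
$\langle\A,D,D'\rangle$. A \emph{separator} for $a,b\in A$ is a unary
polynomial $f$ of $\A$ such that one of the sets $D,D'$ contains exactly one
of $f(a),f(b)$. The product is \emph{sufficiently expressive} when any two
distinct elements have a separator. We depart from \cite{GM} in allowing
separators to contain parameters. When the distinguished sets are ideals,
the notion then reduces to a familiar subdirect decomposition.

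\begin{proposition}\label{prop:product}
For ideals $D,D'$ of an operator space $\A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\langle\A,D,D'\rangle$ is sufficiently expressive;
\item[(b)] $D\cap D'=\{0\}$;
\item[(c)] the natural homomorphism $\A\to\A/D\times\A/D'$ is an embedding.
\end{enumerate}
\end{proposition}

In both of our applications, the second distinguished set will be $T(\A)$.

\section{The variety $\G$ is not finitely based}\label{sec:nfb}

We begin with the algebras that generate our variety. In them the operation
$t$ acts as a gate, which lets the value $s(z)$ through only when its last
two arguments vanish.

\begin{definition}\label{def:gate}
A \emph{gate algebra} is an operator space $\A$ such that:
\begin{description}
\item[(G1)] $t(a,b,c)=0$ unless $b=c=0$;
\item[(G2)] $s(a+\lambda s(b))=s(a)$ for all $a,b\in A$ and $\lambda\in\F$;
\item[(G3)] $s(0)\neq 0$, or the dimension of $\A$ is at most one.
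\end{description}
We denote by $\K$ the class of gate algebras, and by $\G$ the variety
generated by $\K$.
\end{definition}

These conditions are universal first-order sentences (for (G3), see
Example~\ref{ex:vs}). Thus $\K$ is closed under subalgebras and
ultraproducts. The one-dimensional null operator space is a gate algebra, so
\emph{every null operator space belongs to $\G$}. The purpose of (G2) is to
secure the following fact.

\begin{lemma}\label{lem:lf}
The variety $\G$ is locally finite.
\end{lemma}

For each $k\geq1$, consider the identity
\begin{equation*}
  \sum_{i=1}^{k} t\bigl(z_i,\; s(z_1)+\dots+s(z_k),\; 0\bigr)\;\approx\;0.
  \tag{$\varepsilon_k$}
\end{equation*}

\begin{lemma}\label{lem:eps}
Every identity $\varepsilon_k$ holds in $\G$.
\end{lemma}

\begin{proof}
Take $a_1,\dots,a_k$ in a gate algebra and let $b:=s(a_1)+\dots+s(a_k)$. If
$b\neq0$, then each summand $t(a_i,b,0)$ is $0$, by (G1). If $b=0$, then
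$t(a_i,b,0)=s(a_i)$ for each $i$, and these add up to $b=0$.
\end{proof}

To show that these identities have no common finite source, we construct
finite algebras that refute one of them while satisfying all the identities
of $\G$ in few variables. The gate of each such algebra mistakes one long
sum for zero.

\begin{definition}\label{def:bn}
Let $n\geq1$ and $X_n:=\F^n$. Let $Y_n$ be an $\F$-vector space with basis
$\{e_u\mid u\in X_n\}$, and put
\[
  \omega:=\sum_{u\in X_n}e_u,\qquad D_n:=\F\omega .
\]
The operator space $\B_n$ has underlying vector space $X_n\oplus Y_n$. For
$u\in X_n$, $v\in Y_n$ and arbitrary $b,c$, its ternary operation is given
by
\[
  t(u+v,\,b,\,c):=
  \begin{cases}
    e_u & \text{if } b,c\in D_n,\\
    0   & \text{otherwise.}
  \end{cases}
\]
\end{definition}

The subspace $D_n$ supplies the first dimension.

\begin{lemma}\label{lem:quot}
$D_n$ is an ideal of $\B_n$, and $\B_n/D_n$ is a gate algebra.
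\end{lemma}

The second dimension does not separate $\omega$ from $0$ either, since
$\omega\in Y_n=T(\B_n)$. This failure is witnessed by one of our identities.

\begin{lemma}\label{lem:fails}
$\B_n$ does not satisfy $\varepsilon_{q^n}$.
\end{lemma}

\begin{proof}
Assign the $q^n$ elements of $X_n$ to the variables. Since $s(u)=e_u$, the
inner sum takes the value $\omega$, which lies in $D_n$. The left-hand side
therefore takes the value
$\sum_{u}t(u,\omega,0)=\sum_u e_u=\omega\neq0$.
\end{proof}

In a subalgebra with few generators, by contrast, the second dimension
becomes small enough to do its job.

\begin{lemma}\label{lem:local}
Let $\C$ be a subalgebra of $\B_n$ generated by fewer than $n$ elements.
Then $\langle\C,\,D_n\cap C,\,T(\C)\rangle$ is sufficiently expressive, and
$\C\in\G$.
\end{lemma}

\begin{proof}
Regard $X_n$ as a null operator space. All values of $t$ in $\B_n$ lie in
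$Y_n$, so the projection $\pi\colon\B_n\to X_n$ is a homomorphism. Hence
$\pi[C]$ is spanned by fewer than $n$ vectors, and we may choose
$w\in X_n\setminus\pi[C]$.

Every value of $t$ on $\C$ is either $0$ or $e_u$ for some $u\in\pi[C]$.
Thus $T(\C)$ consists of elements of $Y_n$ in which the coefficient of $e_w$
is $0$. In $\lambda\omega$ that coefficient is $\lambda$. It follows that
$D_n\cap T(\C)=\{0\}$.

By Proposition~\ref{prop:product}, the product is sufficiently expressive
and $\C$ embeds in
\[
  \C/(D_n\cap C)\;\times\;\C/T(\C).
\]
The first factor embeds in the gate algebra $\B_n/D_n$, and the second is
null. Both belong to $\G$, and so does $\C$.
\end{proof}

These lemmas give the first half of our result.

\begin{theorem}\label{thm:nfb}
There is no $k$ such that $\G$ is defined by identities in at most $k$
variables. In particular, $\G$ is not finitely based.
\end{theorem}

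\begin{proof}
Given $k$, take $n>k$. Any assignment of $k$ variables in $\B_n$ takes its
values in a subalgebra generated by fewer than $n$ elements. By
Lemma~\ref{lem:local}, $\B_n$ satisfies every identity of $\G$ in at most
$k$ variables. By Lemmas~\ref{lem:eps} and~\ref{lem:fails}, $\B_n\notin\G$.
\end{proof}

Since the algebras $\B_n$ are finite, no finite set of identities defines
the finite members of $\G$ even within the class of finite algebras.

\section{Two-dimensional representations}\label{sec:two}

It remains to determine $\G_\fsi$. The difficulty is that homomorphic images
of subalgebras of products may produce irreducible algebras quite unlike the
generators of a variety. In the congruence distributive case this is
controlled by J\'onsson's Lemma \cite{J67}. The variety $\G$ contains all
null operator spaces, so it is not congruence distributive. We will
nevertheless carry out the ultrafilter argument of \cite{J67} for the
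elements of $T(\B)$, and leave all other elements to the second dimension.

The first step adapts a standard device from discriminator varieties, the
translation of quantifier-free formulas into terms \cite{M75}. The
difference is that here a formula can switch on and off only the values of
$s$, and not arbitrary elements.

\begin{lemma}\label{lem:gates}
For every quantifier-free $\Sigma$-formula $\varphi(\bar x)$ there is a term
$g_\varphi(z,\bar x)$ such that, in every gate algebra $\A$,
\[
  g_\varphi(a,\bar b)=
  \begin{cases}
    s(a) & \text{if } \A\models\varphi(\bar b),\\
    0    & \text{otherwise.}
  \end{cases}
\]
\end{lemma}

For an element $c$ of a product $\prod_{i\in I}\A_i$, let
$\supp(c):=\{i\in I\mid c_i\neq0\}$.

\begin{lemma}\label{lem:cover}
Let $\C$ be a subalgebra of a product $\prod_{i\in I}\A_i$ of gate algebras,
and let $N$ be an ideal of $\C$. Suppose that $c\in T(\C)$, that
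$d_1,\dots,d_m\in N$ with $m\geq1$, and that
\[
  \supp(c)\subseteq\supp(d_1)\cup\dots\cup\supp(d_m).
\]
Then $c\in N$.
\end{lemma}

\begin{proof}
Write $c=\sum_{r=1}^{\ell}\lambda_r\,t(a_r,b_r,b'_r)$, with
$\lambda_r\in\F$ and $a_r,b_r,b'_r\in C$. Let
$\varphi(x,y,w_1,\dots,w_m)$ be the formula
\[
  x\approx0\;\wedge\;y\approx0\;\wedge\;
  \neg(w_1\approx0\wedge\dots\wedge w_m\approx0),
\]
and consider the following polynomial of $\C$:
\[
  f(w_1,\dots,w_m):=
  \sum_{r=1}^{\ell}\lambda_r\,g_\varphi(a_r,b_r,b'_r,w_1,\dots,w_m).
\]
We evaluate $f$ coordinatewise, using Lemma~\ref{lem:gates}. The formula
$\varphi$ is false when all the $w_j$ are $0$, so $f(0,\dots,0)=0$.

We claim that $f(d_1,\dots,d_m)=c$. Fix $i\in I$. If some $d_j$ is non-zero
at $i$, then the last conjunct of $\varphi$ is true there. By (G1), each
$g_\varphi(a_r,b_r,b'_r,\bar d\,)$ then agrees at $i$ with
$t(a_r,b_r,b'_r)$, and so $f(\bar d\,)_i=c_i$. If all the $d_j$ vanish at
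$i$, then $f(\bar d\,)_i=0$, and $c_i=0$ by the hypothesis on supports. This
proves the claim.

Each $d_j$ is congruent to $0$ modulo $N$, and polynomials preserve
congruences. Hence $c=f(\bar d\,)$ is congruent to $f(\bar 0)=0$ modulo $N$.
\end{proof}

We can now show that the joint separation which fails in $\B_n$ succeeds
throughout the variety.

\begin{theorem}\label{thm:rep}
Let $\B\in\G$, and let $D(\B)$ be the intersection of all ideals $M$ of $\B$
such that $\B/M\in\K$. Then $\langle\B,D(\B),T(\B)\rangle$ is sufficiently
expressive, and $\B$ embeds in a product of gate algebras.
\end{theorem}

\begin{proof}
By Birkhoff's theorem we may assume that $\B=\C/N$, where $\C$ is a
subalgebra of a product $\prod_{i\in I}\A_i$ of gate algebras and $N$ is an
ideal of $\C$. Let $b$ be a non-zero element of $T(\B)$. We must show that
$b\notin D(\B)$.

The quotient map sends $T(\C)$ onto $T(\B)$, so $b=c+N$ for some
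$c\in T(\C)\setminus N$. By Lemma~\ref{lem:cover}, the family
\[
  \{\supp(c)\}\;\cup\;\{\,I\setminus\supp(d)\mid d\in N\,\}
\]
has the finite intersection property. Extend it to an ultrafilter $U$ on
$I$. The natural homomorphism from $\C$ to the ultraproduct
$\prod_{i\in I}\A_i/U$ sends every element of $N$ to $0$, and does not send
$c$ to $0$. It therefore induces a homomorphism $h$ on $\B$ with
$h(b)\neq0$. The image of $h$ is a gate algebra, because $\K$ is closed
under ultraproducts and subalgebras. Thus $b\notin D(\B)$.

By Proposition~\ref{prop:product}, the product is sufficiently expressive
and $\B$ embeds in $\B/D(\B)\times\B/T(\B)$. The first factor embeds in a
product of gate algebras by the definition of $D(\B)$. The second does so
because it is null.
\end{proof}

In particular, for every non-zero element $b$ of an algebra $\B\in\G$ there
is a homomorphism $h$ from $\B$ to a gate algebra with $h(b)\neq0$. (So
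$D(\B)$ turns out to be zero. The ultrafilters account for the elements of
$T(\B)$, and the one-dimensional null quotients for all the others.)

\section{A finite proof system for the irreducible members of $\G$}
\label{sec:finite}

Let $\mathcal R$ consist of a finite set of identities defining $\F$-vector
spaces, together with the following rules:
\begin{gather*}
  \frac{}{\;t(z,x,y)\approx0,\quad x\approx0\;}\;\mathsf r_1
  \qquad\qquad
  \frac{}{\;t(z,x,y)\approx0,\quad y\approx0\;}\;\mathsf r_2
  \\[2ex]
  \frac{}{\;s(z+\lambda s(w))\approx s(z)\;}\;\mathsf r_3^\lambda
  \quad(\lambda\in\F)
  \\[2ex]
  \frac{s(0)\approx0}
       {\;\{x\approx0\}\cup\{\,y\approx\lambda x\mid\lambda\in\F\,\}\;}
  \;\mathsf r_4
\end{gather*}
Rules $\mathsf r_1$ and $\mathsf r_2$ express (G1), the rules
$\mathsf r_3^\lambda$ express (G2), and $\mathsf r_4$ expresses (G3). Thus
$\mathcal R$ is a finite system whose models are the gate algebras. Note
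that each of its rules has at least one conclusion.

\begin{theorem}\label{thm:fsi}
$\G_\fsi$ is the class of all models of $\mathcal R$, and $\G_\si$ is the
class of its models with more than one element.
\end{theorem}

\begin{proof}
Let $\A$ be a gate algebra with more than one element. We show that $\A$ is
subdirectly irreducible. If $s(0)=0$, then $\A$ is one-dimensional by (G3),
hence simple. Suppose that $s(0)\neq0$, and let $N$ be an ideal containing
some $a\neq0$. Then
\[
  s(0)=t(0,0,0)\equiv t(0,a,0)=0 \pmod N .
\]
So every non-zero ideal contains the non-zero element $s(0)$, as required.
One-element algebras lie both in $\K$ and in $\G_\fsi$.

Conversely, let $\B\in\G_\fsi$, and suppose that a rule of $\mathcal R$
fails in $\B$ under some assignment. Let
$u_1\approx v_1,\dots,u_m\approx v_m$ be its conclusions, and let
$b_j\neq0$ be the value of $u_j-v_j$. Since $\B$ is finitely subdirectly
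irreducible, the ideals generated by $b_1,\dots,b_m$, respectively, have a
common element $b\neq0$. By Theorem~\ref{thm:rep}, there is a homomorphism
$h$ from $\B$ to a gate algebra $\A$ with $h(b)\neq0$. The ideal $h^{-1}(0)$
omits $b$, so it omits every $b_j$. Composing the assignment with $h$, we
obtain an assignment in $\A$ that satisfies the premises of the rule and
none of its conclusions. This is impossible, since $\A$ is a model of
$\mathcal R$.
\end{proof}

The second half of this proof is a standard argument for quasivarieties; see
\cite{CD}. Putting together Lemma~\ref{lem:lf} and Theorems~\ref{thm:nfb}
and~\ref{thm:fsi}, we arrive at the main result.

\begin{theorem}\label{thm:main}
J\'onsson's problem has a negative answer. For every finite field $\F$ there
is a locally finite, congruence permutable variety $\G$, consisting of
$\F$-vector spaces with one additional ternary operation, such that:
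\begin{enumerate}
\item[(a)] $\G_\fsi$ is axiomatized by a single universal sentence;
\item[(b)] $\G_\si$ is finitely axiomatizable;
\item[(c)] $\G$ has no basis of identities in finitely many variables.
\end{enumerate}
\end{theorem}

Since the field is arbitrary, we also obtain a limit on possible extensions
of Theorem~\ref{thm:jonsson}.

\begin{corollary}
Let $\mathsf M$ be an idempotent linear Mal'cev condition. Suppose that every
locally finite variety $\V$ of finite signature that satisfies $\mathsf M$
and has $\V_\fsi$ finitely axiomatizable is finitely based. Then every
locally finite variety satisfying $\mathsf M$ is congruence
meet-semidistributive.
\end{corollary}

\begin{proof}
If $\mathsf M$ held in the variety of vector spaces over some finite field,
the same terms would witness it in the corresponding variety $\G$,
contradicting Theorem~\ref{thm:main}. By \cite[Theorem~9.10]{HM}, a locally
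finite variety is congruence meet-semidistributive if it satisfies an
idempotent linear Mal'cev condition that fails in the variety of vector
spaces over each finite field.
\end{proof}

\section{Concluding remarks}

We used subdirect decomposition by a pair of ideals in two ways. Applied
to subalgebras of $\B_n$, it showed that identities in few variables cannot
exclude $\B_n$ from $\G$. Applied to arbitrary members of $\G$, it showed
that the variety has no irreducible members other than the gate algebras.

It may be helpful to see why the finite system $\mathcal R$ does not yield a
finite basis. Each $\B_n$ is itself subdirectly irreducible, with least
non-zero ideal $D_n$. Indeed, an ideal containing some $a\notin D_n$
contains every $e_u=t(u,0,0)-t(u,a,0)$, and hence contains $\omega$. But
this passage from $a$ to $\omega$ uses $q^n$ values of the gate, and by the
proof of Lemma~\ref{lem:local} the ideal generated by $e_0$ does not reach
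$\omega$ in any subalgebra with fewer than $n$ generators. Thus $\B_n$
violates $\mathsf r_1$ at the single triple $(0,\omega,0)$, whereas its
irreducibility, which is what makes the violation unacceptable, cannot be
seen with few variables.

The construction says nothing against Park's conjecture. A finitely
generated subvariety of $\G$ is generated by finitely many finite gate
algebras. Running the proof of Theorem~\ref{thm:rep} with these as factors
shows that its subdirectly irreducible members have bounded size, so it is
finitely based by \cite{M87}. Two restricted forms of J\'onsson's problem
are therefore left open here. One concerns varieties generated by a finite
algebra, and includes Park's conjecture. The other concerns congruence
meet-semidistributive varieties without the additional hypotheses of
\cite{BMW}.

\begin{thebibliography}{99}

\bibitem{Baker} K.~A. Baker. Finite equational bases for finite algebras in
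a congruence-distributive equational class. \emph{Advances in Mathematics},
24:207--243, 1977.

\bibitem{BMW} K.~A. Baker, G.~F. McNulty, and J.~Wang. An extension of
Willard's finite basis theorem: congruence meet-semidistributive varieties
of finite critical depth. \emph{Algebra Universalis}, 52:289--302, 2004.

\bibitem{BW} K.~A. Baker and J.~Wang. Definable principal subcongruences.
\emph{Algebra Universalis}, 47:145--151, 2002.

\bibitem{BS} S.~Burris and H.~P. Sankappanavar. \emph{A Course in Universal
Algebra}. Springer, 1981.

\bibitem{CD} J.~Czelakowski and W.~Dziobiak. Congruence distributive
quasivarieties whose finitely subdirectly irreducible members form a
universal class. \emph{Algebra Universalis}, 27:128--149, 1990.

\bibitem{GM} V.~Greati and J.~Marcos. Finite two-dimensional proof systems
for non-finitely axiomatizable logics. arXiv:2205.08920, 2022.

\bibitem{HM} D.~Hobby and R.~McKenzie. \emph{The Structure of Finite
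Algebras}. Contemporary Mathematics 76, American Mathematical Society, 1988.

\bibitem{J67} B.~J\'onsson. Algebras whose congruence lattices are
distributive. \emph{Mathematica Scandinavica}, 21:110--121, 1967.

\bibitem{J79} B.~J\'onsson. On finitely based varieties of algebras.
\emph{Colloquium Mathematicum}, 42:255--261, 1979.

\bibitem{KSW13} K.~Kearnes, \'A.~Szendrei, and R.~Willard. Varieties with a
difference term and J\'onsson's problem. Lecture slides, AMS Fall
Southeastern Sectional Meeting, Louisville, 2013.

\bibitem{KSW16} K.~Kearnes, \'A.~Szendrei, and R.~Willard. A finite basis
theorem for difference-term varieties with a finite residual bound.
\emph{Transactions of the American Mathematical Society}, 368:2115--2143,
2016.

\bibitem{KSW22} K.~Kearnes, \'A.~Szendrei, and R.~Willard. Characterizing
the commutator in varieties with a difference term. \emph{Algebra
Universalis}, 83, article 17, 2022.

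\bibitem{M75} R.~McKenzie. On spectra, and the negative solution of the
decision problem for identities having a finite nontrivial model.
\emph{Journal of Symbolic Logic}, 40:186--196, 1975.

\bibitem{M87} R.~McKenzie. Finite equational bases for congruence modular
varieties. \emph{Algebra Universalis}, 24:224--250, 1987.

\bibitem{Park} R.~E. Park. \emph{Equational Classes of Non-associative
Ordered Algebras}. PhD thesis, University of California, Los Angeles, 1976.

\bibitem{SS} D.~J. Shoesmith and T.~J. Smiley. \emph{Multiple-Conclusion
Logic}. Cambridge University Press, 1978.

\bibitem{W00} R.~Willard. A finite basis theorem for residually finite,
congruence meet-semidistributive varieties. \emph{Journal of Symbolic
Logic}, 65:187--200, 2000.

\bibitem{W04} R.~Willard. The finite basis problem. In \emph{Contributions
to General Algebra 15}, pages 199--206. Heyn, 2004.

\end{thebibliography}

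\appendix
\section{Detailed proofs}

\noindent\textbf{Proposition~\ref{prop:product}.}
\emph{For ideals $D,D'$ of an operator space $\A$, the following are
equivalent: (a) $\langle\A,D,D'\rangle$ is sufficiently expressive;
(b) $D\cap D'=\{0\}$; (c) the natural homomorphism
$\A\to\A/D\times\A/D'$ is an embedding.}

\begin{proof}
The homomorphism in (c) is linear and has kernel $D\cap D'$, so (b) and (c)
are equivalent. Assume (b), and let $a\neq b$. The polynomial $f(x):=x-a$
sends $a$ to $0$, which lies in both ideals, and sends $b$ to $b-a$, which
lies outside one of them. So $f$ is a separator, and (a) holds. If (b)
fails, take $a\neq0$ in $D\cap D'$. For every unary polynomial $f$ we have
$f(a)-f(0)\in D\cap D'$. Each of the subspaces $D,D'$ therefore contains
both or neither of $f(a)$ and $f(0)$, and (a) fails.
\end{proof}

\noindent\textbf{Lemma~\ref{lem:lf}.}
\emph{The variety $\G$ is locally finite.}

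\begin{proof}
Let $\A$ be a gate algebra generated by $n$ elements. Let $X$ be the span of
the generators and $Y$ the span of $s[X]$. Then $\dim X\leq n$ and
$\dim Y\leq q^n$. Repeated use of (G2) gives $s(x+y)=s(x)\in Y$ for all
$x\in X$ and $y\in Y$. By (G1), $t(a,b,c)$ is always $s(a)$ or $0$. Hence
$X+Y$ is closed under $t$, so $A=X+Y$ and $\dim\A\leq n+q^n$.

Since $\Sigma$ is finite, there are only finitely many gate algebras
generated by $n$ elements, up to isomorphism, and each has finitely many
generating $n$-tuples. As $\K$ is closed under subalgebras, two $n$-ary terms
are equal in $\G$ exactly when they agree on all these tuples. The free
algebra of $\G$ on $n$ generators thus embeds in a finite product of finite
algebras.
\end{proof}

\noindent\textbf{Lemma~\ref{lem:quot}.}
\emph{$D_n$ is an ideal of $\B_n$, and $\B_n/D_n$ is a gate algebra.}

\begin{proof}
The value $t(a,b,c)$ depends only on the $X_n$-component of $a$ and on
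whether $b$ and $c$ lie in $D_n$. Since $D_n$ is a subspace of $Y_n$, none
of this changes when elements of $D_n$ are added to $a$, $b$ and $c$. So
$D_n$ is an ideal.

If $b$ or $c$ is non-zero modulo $D_n$, then $t(a,b,c)=0$. This gives (G1)
in the quotient. Since $\lambda s(b)\in Y_n$, the elements $a$ and
$a+\lambda s(b)$ have the same $X_n$-component, so (G2) holds already in
$\B_n$. Finally, $s(0)=e_0$. As $X_n$ has at least two elements, $e_0$ is
not a multiple of $\omega$. Hence $s(0)\neq0$ in the quotient, which gives
(G3).
\end{proof}

\noindent\textbf{Lemma~\ref{lem:gates}.}
\emph{For every quantifier-free $\Sigma$-formula $\varphi(\bar x)$ there is
a term $g_\varphi(z,\bar x)$ such that, in every gate algebra,
$g_\varphi(a,\bar b)$ is $s(a)$ if $\varphi(\bar b)$ holds and is $0$
otherwise.}

\begin{proof}
We may assume that $\varphi$ is built from equations by $\neg$ and $\wedge$.
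With $z$ a new variable, define
\begin{align*}
  g_{u\approx v} &:= t(z,\;u-v,\;0),\\
  g_{\neg\varphi} &:= s(z)-g_\varphi,\\
  g_{\varphi\wedge\psi} &:= t\bigl(z,\;s(z)-g_\varphi,\;s(z)-g_\psi\bigr).
\end{align*}
We argue by induction on the formula. The case of an equation follows from
(G1), and the case of a negation is immediate. For a conjunction, let $a$ be
the value of $z$. By (G1), the value of $g_{\varphi\wedge\psi}$ is $s(a)$ or
$0$, so there is nothing to prove if $s(a)=0$. Suppose that $s(a)\neq0$. By
the induction hypothesis, the second argument of $t$ is $0$ exactly when
$\varphi$ holds, and the third is $0$ exactly when $\psi$ holds. By (G1)
again, the value is $s(a)$ if both hold, and $0$ otherwise.
\end{proof}

\end{document}
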